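\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{clm}{Claim}

\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\title{\bfseries Entropy and the pleating of convex cores\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
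By theorems of Thurston and Birman--Series, the convex core boundary of a geometrically finite hyperbolic $3$-manifold is totally geodesic outside a closed set of codimension one. We prove the same for convex cocompact hyperbolic manifolds of dimension $4$ and $5$. In fact, the faces of dimension at most $k$ fill a set of Hausdorff dimension at most $k$. The result holds in every dimension when the normal holonomy of each face is virtually abelian, and it allows cusps with finite rotational part. With no condition on the holonomy, we show that a compactly supported ergodic measure of positive entropy on the geodesics of the boundary is carried by a single face. For convex cocompact groups in all dimensions, this determines the dimension of the set of limit points touched by round balls.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the shape of the convex core of a hyperbolic $n$-manifold. For $n=3$ the boundary of the core is a pleated surface, and its bending lamination governs the geodesic planes in the ends of the manifold \cite{TZ1,TZ2}. For $n\ge4$ the boundary is still a union of convex hulls of sets of limit points, but there is no evident reason for it to contain any flat piece of full dimension. Our main result shows that for $n\le5$, and under an algebraic condition for all $n$, such pieces cover everything except a set of codimension one.

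\paragraph{Faces.}
Let $M=\Gamma\backslash\HH^n$, $n\ge3$, be an oriented geometrically finite hyperbolic manifold of infinite volume. Let $\Lambda\subset S^{n-1}$ be the limit set and $C=\hull(\Lambda)$, so that $\core(M)=\Gamma\backslash C$. Throughout the paper we assume:
\begin{itemize}[topsep=1mm,itemsep=0mm]
\item $C$ has nonempty interior;
\item every cusp group has a finite index subgroup consisting of translations.
\end{itemize}
The second condition is automatic if $n=3$, and vacuous if $M$ is convex cocompact.

A \emph{face} is a nonempty convex set $F\subsetneq C$ that contains every segment of $C$ whose interior it meets. Let $S_k$ be the union of the faces of dimension at most $k$. The complement of $S_{n-2}$ in $\partial C$ consists of countably many open totally geodesic pieces, so $S_{n-2}$ is the \emph{bending locus}. For $n=3$ it is a geodesic lamination. It has zero area by Thurston \cite[Chapter 8]{Th}, and Hausdorff dimension at most one by Birman and Series \cite{BS}.

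\begin{thm}\label{main1}
If $n\le5$, then $S_k$ has Hausdorff dimension at most $k$ for every $k$. In particular, $\partial\core(M)$ is totally geodesic outside a closed set of dimension at most $n-2$.
\end{thm}

The theorem depends on the group action. The hull of an ellipse, for example, has a boundary foliated by geodesics, with no flat piece \cite{TZ1}. The classical arguments use the group through the topology of a surface. They count the words carried by a train track, or they apply the Gauss--Bonnet formula. Neither method is available for $n\ge4$.

\paragraph{The fringe and wild faces.}
Theorem~\ref{main1} comes from a statement about the limit set that holds in all dimensions. The stabilizer $\Delta_F\subset\Gamma$ of a face $F$ acts orthogonally on the normal space of $F$. We call this action the \emph{holonomy} of $F$, and write $\Gamma_F$ for its kernel. We say $F$ is \emph{wild} if the image of the holonomy is not virtually abelian. With $\delta(\cdot)$ the critical exponent, set
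$$\delta_w=\sup\{\delta(\Delta_F):F\text{ wild}\},$$
and $\delta_w=0$ if no face is wild. Let $\Lambda_F\subset\Lambda$ be the set of ideal points of $F$. The \emph{fringe} of $C$ is
$$Z=\bigcup_F\big(\Lambda_F\setminus\Lambda(\Gamma_F)\big),$$
where the union runs over all faces. There may be uncountably many of them. We write $\dim_P$ for packing dimension, which is at least the Hausdorff dimension $\dim_H$.

\begin{thm}\label{mainprime}
For every $n\ge3$,
$$\dim_P Z\le\delta_w\qquad\text{and}\qquad\dim_P S_k\le k+(k+1)\delta_w .$$
In particular, if no face is wild, then $Z$ has dimension zero and $S_k$ has dimension at most $k$. No face is wild when $n\le5$.
\end{thm}

When no face is wild, we also show that the hypersurfaces equidistant from the core have, almost everywhere, the same principal curvatures as those around a polyhedron (Theorem~\ref{thm:curvature}).

\paragraph{Entropy.}
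The leaves of a geodesic lamination on a surface have zero entropy, a fact used in \cite{TZ1} to construct exotic rays. The following theorem takes its place. It requires no condition on $n$ or on the holonomy.

\begin{thm}\label{thm:rigid}
Let $\mu$ be a compactly supported ergodic probability measure for the geodesic flow of $M$, carried by geodesics in $\partial\core(M)$. If $\mu$ has entropy $h>0$, then there is a face $F$ such that almost every geodesic has a lift that lies in $F$ and meets its relative interior. Moreover, $\Delta_F$ is nonelementary and $h\le\delta(\Delta_F)$.
\end{thm}

\paragraph{Scheme of the proof.}
The main difficulty is that disjointness puts almost no constraint on geodesics in a manifold of dimension three or more. We use convexity and information theory instead.
\begin{enumerate}[topsep=1mm,itemsep=0mm]
\item We code a random geodesic by a bi-infinite word. Its past and the next $N$ letters share only $o(N)$ information. If the entropy is positive, this is too little to guess the position of the geodesic at time $N$ (\S\ref{sec:coding}).
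\item By convexity, a support hyperplane along the geodesic is determined by the past alone, and also by the future alone. If Theorem~\ref{thm:rigid} failed, a few such hyperplanes would single out a point, and this point would allow a guess (\S\ref{sec:rigid}).
\item Suppose that rays ending in the fringe accumulate, with positive entropy, on a face with abelian holonomy. The limiting geodesics then minimize length in an abelian cover. Exchanging two loops gives an inequality for cross ratios, and with it a few futures allow a guess of the past (\S\ref{sec:abelian}).
\item The resulting bound on entropy gives the bounds on dimension (\S\ref{sec:fringe}).
\end{enumerate}

\paragraph{Geodesic hyperplanes in an end.}
Let $P\subset\HH^n$ be a hyperplane that misses the interior of $C$. It projects into the closure of an end of $M$, and its behavior depends on where the sphere $\partial P$ touches $\Lambda$. If $\partial P$ touches $\Lambda$ in at least two points, then $P$ is a \emph{support hyperplane}.

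\begin{thm}\label{thm:planes}
If $n\le5$, there is a set $Z\subset\Lambda$ of packing dimension zero such that every support hyperplane $P$ satisfies
$$\Lambda(\Stab_\Gamma P)\subset\partial P\cap\Lambda\subset\Lambda(\Stab_\Gamma P)\cup Z .$$
This fails for $n=6$: some convex cocompact $6$-manifold has a support hyperplane with trivial stabilizer that touches $\Lambda$ along a round circle.
\end{thm}

A sphere may also touch $\Lambda$ at a single point, as the exotic circles of \cite{TZ1,TZ2} do. Let $\mathcal{R}$ be the set of points of $\Lambda$ that lie on the boundary of an open round ball disjoint from $\Lambda$.

\begin{thm}\label{thm:touch}
Let $M$ be convex cocompact, of any dimension. Let $h_\partial$ be the topological entropy of the geodesic flow on the geodesics contained in $\partial\core(M)$. Then
$$\dim_H\mathcal{R}=\dim_P\mathcal{R}=h_\partial=\sup_F\delta(\Delta_F).$$
\end{thm}

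We do not settle the general case of pleating. The example in Theorem~\ref{thm:planes} shows that the fringe can be large when $n\ge6$, but it says nothing about the size of $S_k$.

\begin{ques}
Does the bending locus have zero area even when there are wild faces, or cusps with infinite rotational part?
\end{ques}

\paragraph{Notes and references.}
For convex hulls in $\HH^3$ see \cite{Th,EM}. Geodesic planes meeting the interior of the core are studied in \cite{MMO}, and planes in the ends in \cite{TZ2}. The decomposition into faces in higher dimensions goes back to Apanasov \cite{Ap} and Kulkarni--Pinkall \cite{KP}. Bonsante \cite{Bon} studies its analogue for flat spacetimes. Schlenker \cite[after Question 7.8]{Sch} suggests a picture of pleating hypersurfaces meeting along strata of higher codimension, and Theorem~\ref{main1} gives the dimension bounds that this picture predicts. The lack of a structure theory for laminations in higher dimensions is noted in \cite[Appendix C]{GK} and \cite[Remark 3.12]{BF}. We know of no earlier general bound on the size of the bending locus for $n\ge4$. A related result on the extreme points of planar self-similar sets appears in \cite{TD}.

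Two of our arguments have familiar models. Cutting a word in half, as in \S\ref{sec:rigid}, is suggested by Haagerup's inequality \cite{Ha}. Exchanging pieces of a minimizing geodesic, as in \S\ref{sec:abelian}, is a standard device of Aubry--Mather theory \cite{Ma}.

\section{Background}\label{sec:background}

This section fixes notation and lists the standard facts that we use.

\paragraph{Hyperbolic space.}
We regard $\HH^n$ as the future sheet of $\ip{x}{x}=-1$ in $\RR^{n,1}$, with a base point $o$. Points of $S^{n-1}$ are represented by future null vectors. If these are normalized by $\ip{\cdot}{o}=-1$, the chordal distance is given by $|v-w|^2=-2\ip{v}{w}$. We write $(w,v)$ for the oriented geodesic from $w$ to $v$. If $\ip{v}{w}=-1/2$, it has the unit speed parametrization
\begin{equation}\label{eq:param}
x_t=e^tv+e^{-t}w .
\end{equation}
The geodesic flow is denoted by $\phi_t$. A linear subspace is \emph{Lorentzian} if it meets $\HH^n$. Any other subspace is either positive definite or contains exactly one null line.

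Suppose $g_jo\to v$ and $g_j^{-1}o\to w$, where the $g_j$ are isometries and $v,w\in S^{n-1}$. By the Cartan decomposition, there are $\lambda_j>0$ with
\begin{equation}\label{eq:rankone}
\lambda_jg_jx\to-\ip{x}{w}\,v\qquad\text{for all }x\in\RR^{n,1}.
\end{equation}

\paragraph{Faces.}
Let $K$ be the convex cone generated by $\Lambda$. It is closed, it spans $\RR^{n,1}$, and $C=K\cap\HH^n$. Let $V_F$ be the linear span of a face $F$. Then $K\cap V_F$ is a face of the cone $K$, and
$$\Lambda_F=\Lambda\cap V_F,\qquad F=C\cap V_F=\hull(\Lambda_F).$$
We use the following facts \cite[\S\S11, 18]{Ro}.
\begin{itemize}[topsep=1mm,itemsep=0mm]
\item The relative interiors of the faces partition $\partial C$.
\item A face that meets the relative interior of a convex set $A\subset C$ contains $A$.
\item A geodesic $\ell\subset\partial C$ lies in a smallest face $F(\ell)$, and it meets the relative interior of $F(\ell)$.
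\item If a convex subset $A$ of a convex set $G\subset\HH^n$ misses the relative interior of $G$, then some linear functional is $\le0$ on $G$ and vanishes on $A$, but not on all of $G$.
\end{itemize}
The holonomy of $F$ is the action of $\Delta_F$ on the Euclidean space $V_F^\perp$. Thus $\Gamma_F$ consists of the elements of $\Gamma$ that fix $V_F^\perp$ pointwise. Equivalently,
\begin{equation}\label{eq:kernel}
\Gamma_F=\{\gamma\in\Gamma:(\gamma-1)\RR^{n,1}\subset V_F\}.
\end{equation}
In particular, $F\subset F'$ implies $\Gamma_F\subset\Gamma_{F'}$.

\begin{lm}\label{lm:wild}
A wild face has dimension between $2$ and $n-4$. In particular, no face is wild if $n\le5$.
\end{lm}
\begin{proof}
Let $F$ be a wild face of dimension $k$. The stabilizer of a geodesic is cyclic, so $k\ge2$. The vectors $b\in V_F^\perp$ with $\ip{b}{\cdot}\le0$ on $K$ form a nonzero closed convex cone. This cone contains no line, because $K$ spans $\RR^{n,1}$. The centroid of its intersection with the unit ball is therefore a nonzero vector fixed by $\Delta_F$. Since $\dim V_F^\perp=n-k$, the holonomy lies in $\mathrm{O}(n-k-1)$. This group is virtually abelian unless $n-k-1\ge3$.
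\end{proof}

\paragraph{Dimension.}
Packing dimension is countably stable and is at most the upper box dimension. It does not increase under locally Lipschitz maps, and $\dim_P(A\times B)\le\dim_PA+\dim_PB$; see \cite{Mat}. The critical exponent of a discrete group $\Delta$ is
$$\delta(\Delta)=\limsup_{T\to\infty}\frac1T\log\#\{\gamma\in\Delta:d(o,\gamma o)\le T\}.$$
If $\Delta$ is nonelementary, then $\dim_H\Lambda(\Delta)\ge\delta(\Delta)$ \cite{BJ,Pa}.

\paragraph{Entropy and information.}
The topological entropy of a flow on a compact metric space is the supremum of the entropies of its ergodic measures. Let $\mu$ be ergodic with entropy $h$, and let $B(u,N,r)$ be the set of points that stay $r$-close to $u$ during the time $[0,N]$. The Brin--Katok theorem \cite{BK} states that
\begin{equation}\label{eq:BK}
\lim_{r\to0}\liminf_{N\to\infty}-\tfrac1N\log\mu(B(u,N,r))=h\qquad\text{for $\mu$-almost every $u$.}
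\end{equation}

We write $I(\eta;\zeta)$ for the mutual information of two random variables \cite{Gr}. It does not increase when either variable is replaced by a function of it. We need three further properties.
\begin{enumerate}[label=(I\arabic*),topsep=1mm,itemsep=0mm]
\item\label{I1} If an event has probability $p$ for the joint law of $(\eta,\zeta)$, and probability at most $q$ for the product of their laws, then $I(\eta;\zeta)\ge p\log(1/q)-\log2$.
\item\label{I2} If $\zeta_1,\dots,\zeta_k$ are conditionally independent given $\eta$, then $I(\eta;\zeta_1,\dots,\zeta_k)\le\sum_iI(\eta;\zeta_i)$.
\item\label{I3} Let $(X_j)_{j\in\mathbb{Z}}$ be a stationary process with finitely many values, and write $X_1^N=(X_1,\dots,X_N)$. Then $I(X_1^N;X_{\le0})=o(N)$ and $I(X_1^N;X_{>N})=o(N)$.
\end{enumerate}
For \ref{I3}, note that both quantities equal $H(X_1^N)-Nh_X$, where $h_X=\lim H(X_1^N)/N$.

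\section{Symbolic coding of an invariant measure}\label{sec:coding}

In this section we turn an invariant measure into a random word, and prove three lemmas about it. Here and in \S\S\ref{sec:rigid}--\ref{sec:abelian}, $\mu$ is a compactly supported ergodic probability measure for the geodesic flow on $T^1M$, with entropy $h>0$.

\paragraph{The coding.}
Choose a Borel set $D$, inside the closed Dirichlet domain centered at $o$, that meets every $\Gamma$-orbit in $\HH^n$ once. Lift a $\mu$-random vector to a vector based in $D$, and let $t\mapsto x_t$ be its geodesic. Define $\gamma_j\in\Gamma$ by $x_j\in\gamma_jD$, and put $X_j=\gamma_{j-1}^{-1}\gamma_j$. Since $\mu$ has compact support, $d(x_j,\gamma_jo)\le R$ for a constant $R$. So $X=(X_j)_{j\in\mathbb{Z}}$ is a stationary process with finitely many values. We write $\sigma$ for the shift and $\PP$ for probability.

The endpoint $w=\lim\gamma_{-j}o$ is a function of the \emph{past} $X_{\le0}$. The endpoint $v=\lim\gamma_jo$ is a function of the \emph{future} $X_{>0}$. The geodesic $\ell=(w,v)$ lies in $C$ and passes within $R$ of $o$. By ergodicity, a $\Gamma$-invariant Borel set of geodesics contains $\ell$ with probability $0$ or $1$.

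A random element $\Psi(X)$ of a space with a $\Gamma$-action is \emph{equivariant} if $\Psi(\sigma X)=X_1^{-1}\Psi(X)$ almost surely. In that case $\Psi(\sigma^jX)=\gamma_j^{-1}\Psi(X)$ for all $j$. Every $\Gamma$-equivariant function of $\ell$ has this property.

For $c\in\HH^n\cup S^{n-1}$, define
$$A_N(c)=\{\gamma\in\Gamma:\ d(\gamma o,[o,c])\le2R+1,\ \ |d(o,\gamma o)-N|\le2R\}.$$
The cardinality of $A_N(c)$ is bounded independently of $N$ and $c$. We have $\gamma_N\in A_N(v)$ and $\gamma_{-N}\in A_N(w)$.

\begin{lm}[No guessing]\label{lm:guess}
Let $\eta_N$ have the law of $\gamma_N$ or of $\gamma_N^{-1}$.
\begin{enumerate}[label=\normalfont(\arabic*),topsep=1mm,itemsep=0mm]
\item If $h'<h$, and $B_N\subset\Gamma$ satisfies $|B_N|\le e^{h'N}$ for large $N$, then $\PP(\eta_N\in B_N)\to0$.
\item Let $\zeta_N$ be random variables with $I(\eta_N;\zeta_N)=o(N)$. Let $B_N(\zeta_N)\subset\Gamma$ be sets of uniformly bounded cardinality that depend measurably on $\zeta_N$. Then $\PP(\eta_N\in B_N(\zeta_N))\to0$.
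\end{enumerate}
\end{lm}
\begin{proof}
After inverting, we may assume that $\eta_N$ has the law of $\gamma_N$.

(1) Fix $h'<h''<h$ and $\epsilon>0$. By \eqref{eq:BK}, there are $r>0$ and a set $Y'$ of measure at least $1-\epsilon$ such that $\mu(B(u,N,r))\le e^{-h''N}$ for all $u\in Y'$ and all large $N$. On the event $\gamma_N=\gamma$, the points $x_0$ and $x_N$ lie in two given balls of radius $R$. Cover these by small balls. By convexity of the distance function, the event splits into at most $L$ pieces, with $L$ independent of $N$ and $\gamma$, such that two vectors in one piece stay $r$-close during $[0,N]$. Hence
$$\PP(\gamma_N\in B_N)\le\epsilon+Le^{(h'-h'')N}.$$

(2) Let $H_N$ be the set of $\gamma$ with $\PP(\eta_N=\gamma)>e^{-hN/2}$. Then $|H_N|\le e^{hN/2}$, so $\PP(\eta_N\in H_N)\to0$ by (1). The event $\eta_N\in B_N(\zeta_N)\setminus H_N$ has probability $O(e^{-hN/2})$ for the product of the two laws. By \ref{I1}, its probability for the joint law tends to $0$.
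\end{proof}

\begin{lm}[Resampling]\label{lm:resample}
Let $\Psi$ be equivariant, with values in a separable metric space $E$. Let $\kappa:E\times E\to[0,\infty)$ be continuous, $\Gamma$-invariant and zero on the diagonal. Let $X,X'$ be copies of the process with the same past and conditionally independent futures. Then
$$\kappa(\Psi(X),\Psi(X'))=0\quad\text{almost surely.}$$
The same holds with past and future exchanged. In particular, if $E$ is a countable discrete set, then $\Psi$ is almost surely a function of the past, and also a function of the future.
\end{lm}
\begin{proof}
For $j\ge0$, let $X^{(j)}$ agree with $X$ up to time $j$ and be conditionally independent of it afterwards. By martingale convergence, $\Psi(X^{(j)})\to\Psi(X)$ in probability. So $\kappa(\Psi(X),\Psi(X^{(j)}))\to0$ in probability. On the other hand, $X$ and $X^{(j)}$ have the same $\gamma_j$, and therefore
$$\kappa(\Psi(X),\Psi(X^{(j)}))=\kappa(\Psi(\sigma^jX),\Psi(\sigma^jX^{(j)})).$$
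By stationarity, the right side has the law of $\kappa(\Psi(X),\Psi(X'))$ for every $j$. This law is thus concentrated at $0$. The other direction of time is symmetric. For the last assertion, take $\kappa$ to be the discrete metric.
\end{proof}

\begin{lm}[Recurrence]\label{lm:recur}
An equivariant Lorentzian subspace $L(X)$ almost surely contains $\ell$.
\end{lm}
\begin{proof}
We have $d(\gamma_jo,L(X)\cap\HH^n)=d(o,L(\sigma^jX)\cap\HH^n)$. By Poincar\'e recurrence, this is bounded along a sequence $j\to+\infty$ and along a sequence $j\to-\infty$. Hence $v,w\in L(X)$.
\end{proof}

\section{Entropy and periodic faces}\label{sec:rigid}

In this section we prove Theorem~\ref{thm:rigid}.

Choose a Lorentzian subspace $U$ of least dimension with $\PP(\ell\subset U)>0$. By ergodicity, $\ell$ almost surely lies in a $\Gamma$-translate of $U$. Distinct translates meet in a subspace of smaller dimension, so this translate is almost surely unique. Call it $U(\ell)$. Minimality also shows that $C\cap U$ spans $U$.

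\begin{prop}\label{prop:interior}
Almost surely, $\ell$ meets the relative interior of $C\cap U(\ell)$.
\end{prop}
\begin{proof}
Suppose not. By ergodicity, the closed convex cone
$$\mathcal{N}(\ell)=\{b\in U(\ell):\ \ip{b}{v}=\ip{b}{w}=0,\ \ \ip{b}{\cdot}\le0\text{ on }K\cap U(\ell)\}$$
is almost surely nonzero. It lies in the Euclidean space $\ell^\perp$, and it contains no line because $K\cap U(\ell)$ spans $U(\ell)$. Let $b=b(\ell)\in\mathcal{N}(\ell)$ be the unit vector pointing to the centroid of the intersection of $\mathcal{N}(\ell)$ with the unit ball. This is a Borel $\Gamma$-equivariant function of $\ell$.

\begin{clm}\label{clm:both}
The vector $b$ is almost surely a function of the past, and also a function of the future.
\end{clm}
Let $X,X'$ be as in Lemma~\ref{lm:resample}. They give geodesics $\ell=(w,v)$ and $\ell'=(w,v')$, and vectors $b$ and $b'$. The lemma shows that $U(\ell)=U(\ell')$. Applied with $\kappa(b,b')=|\ip{b-b'}{b-b'}|$, it also shows that $\ip{b-b'}{b-b'}=0$. Since $b-b'$ is orthogonal to the null vector $w$, we get $b-b'=\lambda w$ for some real $\lambda$. Now
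$$\lambda\ip{w}{v'}=\ip{b}{v'}\le0,\qquad-\lambda\ip{w}{v}=\ip{b'}{v}\le0 .$$
Both $\ip{w}{v}$ and $\ip{w}{v'}$ are negative, so $\lambda=0$. Thus $b=b'$, and $b$ is a function of the past. The argument for the future is the same.

\medskip
Choose a linear subspace $W$ of least dimension $k\ge1$ with $\PP(b\in W)>0$. As for $U$, the vector $b$ almost surely lies in a unique translate $W(\ell)$ of $W$.

\begin{clm}\label{clm:notdef}
The subspace $W$ is not positive definite.
\end{clm}
Otherwise $W(\ell)^\perp$ is Lorentzian, and it contains $\ell$ by Lemma~\ref{lm:recur}. Then $\ell$ lies in $U(\ell)\cap W(\ell)^\perp$. This subspace takes countably many values. It is smaller than $U(\ell)$, since it does not contain $b$. This contradicts the choice of $U$.

\begin{clm}\label{clm:center}
To each basis $\mathbf{b}=(b_1,\dots,b_k)$ of a translate of $W$ one can assign a point $c(\mathbf{b})\in\HH^n\cup S^{n-1}$, in a Borel and $\Gamma$-equivariant way.
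\end{clm}
If $W$ is not Lorentzian, take the unique null line in the span of $\mathbf{b}$. If $W$ is Lorentzian, consider $f(x)=\sum_i\ip{b_i}{x}^2$. This form is positive on all timelike and nonzero null vectors. So it is proper on $\HH^n$, and by \eqref{eq:param} it is strictly convex along geodesics. Take its minimum point.

\medskip
We now use the point $c(\mathbf{b})$ to guess half of a long word. Let $X^1,\dots,X^k$ be copies of $X$ that share the word $\omega=X_1^{2N}$ and are conditionally independent given $\omega$. Put $b_i=b(X^i)$ and $\mathbf{b}=(b_1,\dots,b_k)$.

By Lemma~\ref{lm:resample}, $W(\ell)$ is a function of $X_{>0}$ with countably many values. By martingale convergence, the subspaces $W(\ell(X^i))$ therefore coincide with probability tending to $1$ as $N\to\infty$. The word $\omega$ has finitely many values, so the law of $b$ given $\omega$ assigns measure zero to every subspace of dimension less than $k$. Hence the $b_i$ are almost surely linearly independent. So $c=c(\mathbf{b})$ is defined with probability tending to $1$.

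The point $\gamma_No$ lies within $2R$ of $[o,\gamma_{2N}o]$. Triangles in $\HH^n$ are $1$-thin, so it lies within $2R+1$ of $[o,c]$ or of $[\gamma_{2N}o,c]$. Thus, whenever $c$ is defined,
\begin{equation}\label{eq:halves}
\gamma_N\in A_N\big(c(\mathbf{b})\big)\qquad\text{or}\qquad\gamma_{2N}^{-1}\gamma_N\in A_N\big(c(\gamma_{2N}^{-1}\mathbf{b})\big).
\end{equation}
Both $\gamma_N$ and $\gamma_{2N}^{-1}\gamma_N$ are functions of $\omega$, and the second has the law of $\gamma_N^{-1}$. By Claim~\ref{clm:both}, $b_i$ is a function of $X^i_{\le0}$, and $\gamma_{2N}^{-1}b_i=b(\sigma^{2N}X^i)$ is a function of $X^i_{>2N}$. So \ref{I2} and \ref{I3} give
$$I(\omega;\mathbf{b})=o(N),\qquad I(\omega;\gamma_{2N}^{-1}\mathbf{b})=o(N).$$
By Lemma~\ref{lm:guess}(2), each event in \eqref{eq:halves} has probability tending to $0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
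Here $\ell\subset\partial C$ almost surely. By Proposition~\ref{prop:interior}, $F(\ell)$ is the smallest face containing $C\cap U(\ell)$. So $F(\ell)$ almost surely belongs to a single $\Gamma$-orbit of faces. Choose $F$ in this orbit so that the event $E=\{F(\ell)=F\}$ has positive probability. This proves the first assertion.

On $E\cap\sigma^{-N}E$ we have $\gamma_N\in\Delta_F$ and $d(o,\gamma_No)\le N+2R$. The mean ergodic theorem gives
$$\limsup_{N\to\infty}\PP(E\cap\sigma^{-N}E)\ge\PP(E)^2>0 .$$
By Lemma~\ref{lm:guess}(1), it follows that $\delta(\Delta_F)\ge h$. Finally, Poincar\'e recurrence shows that $v\in\Lambda(\Delta_F)$ almost surely on $E$. The law of $v$ has no atom, by Lemma~\ref{lm:guess}(1) and the inclusion $\gamma_N\in A_N(v)$. So $\Lambda(\Delta_F)$ is infinite.
\end{proof}

\section{Faces with abelian holonomy}\label{sec:abelian}

In this section we show that other faces can accumulate with positive entropy only on a wild face.

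Call a geodesic $\ell\subset\partial C$ a \emph{fringe geodesic} if, for every loxodromic $g\in\Gamma$, it is a limit of geodesics $\ell_i$ contained in faces $F_i$ with $g\notin\Gamma_{F_i}$. Fringe geodesics form a closed $\Gamma$-invariant set.

\begin{prop}\label{prop:abelian}
If the support of $\mu$ consists of projections of fringe geodesics, then the face $F$ given by Theorem~\ref{thm:rigid} is wild.
\end{prop}

For the rest of the section we assume that $F$ is not wild, and we derive a contradiction. Choose a normal subgroup $\Delta\subset\Delta_F$ of finite index with abelian holonomy. Then $[\Delta,\Delta]\subset\Gamma_F$. Since $\Delta$ is nonelementary, it contains a Schottky group of rank two. So $\Gamma_F$ contains a loxodromic element.

\paragraph{Generic geodesics.}
Let $\widetilde{Y}\subset T^1\HH^n$ be the set of vectors that project to the support of $\mu$ and whose geodesic $\ell$ has $F(\ell)=F$. The map $\Delta_F\backslash\widetilde{Y}\to T^1M$ is injective, and its image has full measure. So $\mu$ lifts to an invariant probability measure on the finite cover $\Delta\backslash\widetilde{Y}$. The lift has finitely many ergodic components, and $\Delta_F$ permutes them.

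For a component $\mu_1$, let $\cG$ be the set of oriented geodesics tangent to $\widetilde{Y}$ whose image in $\Delta\backslash T^1\HH^n$ lies in the support of $\mu_1$ and equidistributes to $\mu_1$ in both directions of time. Choose $\mu_1$ so that $\PP(\ell\in\cG)>0$. Two $\Gamma$-translates of $\cG$ are equal or disjoint, and $\ell$ almost surely belongs to one of them. By Lemma~\ref{lm:resample}, the event $\ell\in\cG$ depends only on the past, up to a null set.

The first step says that the geodesics in $\cG$ minimize length in $\Gamma_F\backslash\HH^n$.

\begin{lm}\label{lm:minimal}
If $(w,v)\in\cG$ and $\gamma\in\Gamma_F$, then $\ip{w}{\gamma v}\le\ip{w}{v}$.
\end{lm}
\begin{proof}
The geodesic $\ell=(w,v)$ is a fringe geodesic, and $\Gamma_F$ contains a loxodromic element. So $\ell$ is a limit of geodesics $\ell_i\subset F_i$, where the faces $F_i$ do not contain $F$. Let $G_i$ be the smallest face containing $F$ and $F_i$, or $G_i=C$ if there is none. Choose $b_i$ so that $\ip{b_i}{\cdot}$ is $\le0$ on $G_i$ and vanishes on $F_i$, but not on all of $G_i$. By minimality of $G_i$, it does not vanish on all of $F$. So the orthogonal projection $\beta_i$ of $b_i$ to $V_F$ is nonzero.

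By \eqref{eq:kernel}, each $\gamma\in\Gamma_F$ preserves the span of $G_i$, and hence $G_i$ itself. For $x\in\ell_i$ we therefore have
$$\ip{\beta_i}{\gamma x-x}=\ip{b_i}{\gamma x-x}=\ip{b_i}{\gamma x}\le0 .$$
Rescale the $\beta_i$ and pass to a limit. We obtain a nonzero $\beta\in V_F$ such that $\ip{\beta}{\cdot}\le0$ on $F$ and
\begin{equation}\label{eq:dirichlet}
\ip{\beta}{\gamma v-v}\le0,\qquad\ip{\beta}{\gamma w-w}\le0\qquad\text{for all }\gamma\in\Gamma_F .
\end{equation}
Since $\ell$ meets the relative interior of $F$, one of $\ip{\beta}{v}$ and $\ip{\beta}{w}$ is negative.

Suppose $\ip{\beta}{v}<0$, and normalize $v,w$ as in \eqref{eq:param}. Write $\beta=aw+a'v+z$ with $z\in\ell^\perp$. Then $a>0$. Since $\ell$ is recurrent modulo $\Delta$, there are $g_j\in\Delta$ and $t_j\to\infty$ with
$$e^{t_j}g_jv\to v,\qquad e^{-t_j}g_jw\to w .$$
The vectors $g_jz$ stay bounded, because they have constant length and are orthogonal to the converging geodesics $g_j\ell$. Hence $e^{-t_j}g_j\beta\to aw$. The subgroup $\Gamma_F$ is normal in $\Delta_F$, so \eqref{eq:dirichlet} applies to $g_j^{-1}\gamma g_j$. It gives
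$$\ip{e^{-t_j}g_j\beta}{(\gamma-1)e^{t_j}g_jv}\le0 .$$
In the limit, $\ip{w}{\gamma v-v}\le0$.

If instead $\ip{\beta}{w}<0$, we reverse time and obtain $\ip{v}{\gamma w}\le\ip{v}{w}$ for all $\gamma\in\Gamma_F$. Replacing $\gamma$ by $\gamma^{-1}$ gives the same conclusion.
\end{proof}

The second step uses that the two loops made by a geodesic can be traversed in either order.

\begin{lm}\label{lm:monotone}
If $\ell_1=(w_1,v_1)$ and $\ell_2=(w_2,v_2)$ belong to $\cG$, then
\begin{equation}\label{eq:monotone}
\ip{w_1}{v_2}\ip{w_2}{v_1}\ge\ip{w_1}{v_1}\ip{w_2}{v_2}.
\end{equation}
\end{lm}
\begin{proof}
Parametrize both geodesics as in \eqref{eq:param}, with initial vectors $u_1$ and $u_2$. Modulo $\Delta$, the forward orbit of $u_1$ accumulates on both $u_1$ and $u_2$. So there are $f_j,g_j\in\Delta$ and times $s_j,t_j$, with $s_j\to\infty$ and $t_j-s_j\to\infty$, such that
$$f_j^{-1}\phi_{s_j}u_1\to u_2,\qquad(f_jg_j)^{-1}\phi_{t_j}u_1\to u_1 .$$
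The points $o$, $f_jo$ and $f_jg_jo$ lie at bounded distance from the points of $\ell_1$ at times $0$, $s_j$ and $t_j$. Applying the identity, $f_j^{-1}$ and $(f_jg_j)^{-1}$ to this configuration, we find
$$f_jo\to v_1,\qquad f_j^{-1}o\to w_2,\qquad g_jo\to v_2,\qquad g_j^{-1}o\to w_1 .$$
By \eqref{eq:rankone}, positive multiples of $f_j$ and $g_j$ converge to the linear maps
$$Ax=-\ip{x}{w_2}v_1,\qquad Bx=-\ip{x}{w_1}v_2 .$$

Put $y_j=e^{t_j}(f_jg_j)^{-1}v_1$, so that $y_j\to v_1$. The vector $f_jg_jy_j$ is a positive multiple of $v_1$. The vector $g_jf_jy_j$ is its image under the commutator $g_jf_jg_j^{-1}f_j^{-1}$, which lies in $\Gamma_F$. By Lemma~\ref{lm:minimal},
$$\ip{w_1}{g_jf_jy_j}\le\ip{w_1}{f_jg_jy_j}.$$
In the limit $\ip{w_1}{BAv_1}\le\ip{w_1}{ABv_1}$, which reads
$$\ip{w_1}{v_1}\ip{w_2}{v_1}\ip{w_1}{v_2}\le\ip{w_1}{v_1}^2\ip{w_2}{v_2}.$$
Divide by the negative number $\ip{w_1}{v_1}$.
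\end{proof}

It remains to see that \eqref{eq:monotone} is incompatible with positive entropy.

\begin{proof}[Proof of Proposition~\ref{prop:abelian}]
Let $\nu_X$ be the conditional law of $v$ given the past, and let $S(X)\subset\RR^{n,1}$ be the linear span of its support. We first show that $w\in S(X)$ almost surely.

The law of $v$ given $X_{\le1}$ is $(X_1)_*\nu_{\sigma X}$. It is absolutely continuous with respect to $\nu_X$, because $X_1$ has finitely many values. So $X_1S(\sigma X)\subset S(X)$. The two dimensions have the same expectation, so equality holds almost surely, and $S$ is equivariant. On the event $\dim S=1$ the past determines $v$, and hence the set $A_N(v)$ containing $\gamma_N$. This event is null by \ref{I3} and Lemma~\ref{lm:guess}(2). Thus $S$ contains two null lines and is Lorentzian. By Lemma~\ref{lm:recur}, $w\in S$.

Now let $X^1,\dots,X^k$ be copies of $X$ with a common past and conditionally independent futures. They give geodesics $(w,v_1),\dots,(w,v_k)$. Normalize all null vectors by $\ip{\cdot}{o}=-1$. An infinite sequence of independent samples of $\nu_X$ almost surely spans $S$. So for suitable constants $k$ and $L$, the following event $E$ has positive probability:
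$$(w,v_i)\in\cG\ \text{ for all }i,\qquad w=\sum_{i=1}^kc_iv_i\ \text{ for some }c_i\text{ with }|c_i|\le L .$$

Put $\zeta_N=(\gamma_{2N}(X^1),\dots,\gamma_{2N}(X^k))$. Consider two outcomes in $E$ with the same $\zeta_N$, and mark the second by primes. Then $|v_i-v_i'|=O(e^{-2N})$ for all $i$. Apply \eqref{eq:monotone} to $(w,v_i)$ and $(w',v_j')$, and replace $v_j'$ by $v_j$. This gives
$$\ip{w}{v_j}\ip{w'}{v_i}\ge\ip{w}{v_i}\ip{w'}{v_j}-O(e^{-2N})\qquad\text{for all }i,j .$$
The numbers $\ip{w}{v_i}$ are bounded away from $0$, since the geodesics pass within $R$ of $o$. So the ratios $\rho_i=\ip{w'}{v_i}/\ip{w}{v_i}$ all agree up to $O(e^{-2N})$. It follows that
$$\ip{w'}{w}=\sum_ic_i\rho_i\ip{w}{v_i}=\rho_1\ip{w}{w}+O(e^{-2N})=O(e^{-2N}).$$
Therefore $|w-w'|=O(e^{-N})$, and the points $\gamma_{-N}o$ and $\gamma'_{-N}o$ are a bounded distance apart. All the implied constants depend only on $R$, $k$ and $L$.

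Thus, on $E$, the element $\gamma_{-N}$ belongs to a set of bounded cardinality determined by $\zeta_N$. But $\gamma_{-N}$ has the law of $\gamma_N^{-1}$, and by \ref{I2} and \ref{I3},
$$I(\gamma_{-N};\zeta_N)\le I(X_{\le0};\zeta_N)\le k\,I(X_{\le0};X_1^{2N})=o(N).$$
Lemma~\ref{lm:guess}(2) now gives $\PP(E)=0$, a contradiction.
\end{proof}

\section{The fringe of the convex hull}\label{sec:fringe}

In this section we prove Theorems~\ref{mainprime} and \ref{main1}. We need two more lemmas. The first keeps rays ending in the fringe out of the cusps.

\begin{lm}\label{lm:cusp}
Each parabolic point $\xi$ of $\Gamma$ is the center of a horoball $H_\xi$ with the following property. If a geodesic in a face $F$ meets $H_\xi$ and does not end at $\xi$, then $\xi\in\Lambda(\Gamma_F)$.
\end{lm}
\begin{proof}
Place $\xi$ at infinity in the upper half-space model. Let $t_1,\dots,t_m\in\RR^{n-1}$ be a basis for the group of translations in $\Gamma$ fixing $\xi$. Since $M$ is geometrically finite, $\Lambda\setminus\{\xi\}$ lies within bounded distance of their span \cite{Bow}. In suitable coordinates on $\RR^{n,1}$, a point $x\in\RR^{n-1}$ corresponds to the null vector $\hat x=(x,1,|x|^2)$, and $\xi$ corresponds to $\hat\xi=(0,0,1)$.

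Let $(w,v)\subset F$ with $v,w\in\RR^{n-1}$. If this geodesic rises above a sufficiently large fixed height, then $|v-w|$ is large. Hence $(v-w)\cdot t>|t|^2$ for some $t=\pm t_i$. The identity
$$\hat v+\hat w=\widehat{v-t}+\widehat{w+t}+2\big((v-w)\cdot t-|t|^2\big)\hat\xi$$
writes a vector of $K\cap V_F$ as a sum of three vectors of $K$. Since $K\cap V_F$ is a face of $K$, all three lie in $V_F$. So $V_F$ contains $\hat\xi$ and $(t,0,0)$. These two vectors span the image of $\tau-1$, where $\tau$ is the translation by $t$. By \eqref{eq:kernel}, $\tau\in\Gamma_F$, and so $\xi\in\Lambda(\Gamma_F)$.
\end{proof}

The second lemma is the usual passage from entropy to dimension.

\begin{lm}\label{lm:dimension}
Let $Y\subset T^1M$ be a compact invariant set of topological entropy at most $s$. Consider the rays in $\HH^n$ whose tangent vectors, projected to $T^1M$, eventually stay in every neighborhood of $Y$. Their endpoints form a set of packing dimension at most $s$.
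\end{lm}
\begin{proof}
Fix $s'>s$. Choose $R$ so that every vector within distance $1$ of $Y$ has a lift based in the closed ball $B=\overline{B}(o,R)$. For $0\le r\le1$, let $\Gamma(T,r)$ be the finite set of $\gamma\in\Gamma$ such that some segment of length $T$ joins $B$ to $\gamma B$ and has all its tangent vectors within distance $r$ of $Y$.

A Bowen ball of small radius in $Y$ accounts for boundedly many elements of $\Gamma(T,0)$. So we can fix a large $T$ with $|\Gamma(T,0)|\le e^{s'T}$. By compactness, $\Gamma(T,r)=\Gamma(T,0)$ for some $r>0$.

After discarding an initial segment, a ray as in the statement stays within $r$ of $Y$. Choose $\alpha_j\in\Gamma$ so that its point at time $jT$ lies in $\alpha_jB$. Then $\alpha_{j-1}^{-1}\alpha_j\in\Gamma(T,0)$. For fixed $\alpha_0$ there are at most $e^{s'Tj}$ choices of $\alpha_j$. Each choice confines the endpoint to a ball of radius $O(e^{-Tj})$. So the endpoints lie in countably many sets of upper box dimension at most $s'$.
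\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainprime}]
Choose the horoballs of Lemma~\ref{lm:cusp} to be open, disjoint and $\Gamma$-equivariant. Removing their images from $\core(M)$ leaves a compact set $M_0$ \cite{Bow}. Let $Y\subset T^1M$ be the set of vectors tangent to those projections of fringe geodesics that stay in $M_0$. This set is compact and invariant. By Proposition~\ref{prop:abelian} and Theorem~\ref{thm:rigid}, every ergodic measure on $Y$ has entropy at most $\delta_w$. So $Y$ has topological entropy at most $\delta_w$.

Let $v\in\Lambda_F\setminus\Lambda(\Gamma_F)$ be a point that is not parabolic. Choose another point $w\in\Lambda_F$, and consider a ray of $(w,v)$ ending at $v$. It spends a bounded interval of time in each horoball $H_\xi$. If it met infinitely many of them, their centers would converge to $v$, and Lemma~\ref{lm:cusp} would give $v\in\Lambda(\Gamma_F)$. So the projection of the ray eventually stays in $M_0$.

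Every accumulation vector of this projection is tangent to a geodesic in $M_0$. This geodesic has a lift of the form $\ell=\lim\alpha_i^{-1}(w,v)$, where $\alpha_i\in\Gamma$ and $\alpha_io\to v$. Let $g\in\Gamma$ be loxodromic, and suppose that $g\in\Gamma_{\alpha_i^{-1}F}$ for infinitely many $i$. For these $i$ we have $\alpha_ig\alpha_i^{-1}\in\Gamma_F$, and the axis of this element passes within bounded distance of $\alpha_io$. The endpoints of these axes then accumulate at $v$, contrary to $v\notin\Lambda(\Gamma_F)$. So $g\notin\Gamma_{\alpha_i^{-1}F}$ for all large $i$. This shows that $\ell$ is a fringe geodesic.

Thus the ray accumulates only on $Y$. There are countably many parabolic points, so Lemma~\ref{lm:dimension} gives $\dim_PZ\le\delta_w$.

Let $Q$ be the countable set of fixed points of nontrivial elements of $\Gamma$, where for a loxodromic element we mean the endpoints of its axis. The limit set of any subgroup of $\Gamma$ is the closure of a subset of $Q$. Since $\Lambda(\Gamma_F)\subset\Lambda_F\subset\Lambda(\Gamma_F)\cup Z$, we conclude that
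\begin{equation}\label{eq:span}
\text{for every face $F$, the space $V_F$ has a basis in $Z\cup Q$.}
\end{equation}
In the Klein model, $S_k$ therefore lies in the image of $(Z\cup Q)^{k+1}\times\RR^k$ under the smooth map
$$(v_0,\dots,v_k,t_1,\dots,t_k)\mapsto v_0+\sum_{i=1}^kt_i(v_i-v_0).$$
Hence $\dim_PS_k\le k+(k+1)\delta_w$. The last assertion of the theorem is Lemma~\ref{lm:wild}.
\end{proof}

Theorem~\ref{main1} follows, since $\dim_H\le\dim_P$ and the complement of $S_{n-2}$ in $\partial C$ is open and locally totally geodesic.

\section{The case of dimension six}\label{sec:six}

In this section we prove Theorem~\ref{thm:planes}. Its second part shows that wild faces occur in the first dimension that Lemma~\ref{lm:wild} allows, and that they can make the fringe large.

\begin{proof}[Proof of Theorem~\ref{thm:planes}]
For a support hyperplane $P$, the set $F=C\cap P$ is a face with $\Lambda_F=\partial P\cap\Lambda$. The group $\Gamma_F$ fixes the normal vector of $P$, so $\Gamma_F\subset\Stab_\Gamma P$. The first assertion now follows from Theorem~\ref{mainprime}, with $Z$ the fringe.

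For the example, let $\Delta\subset\mathrm{SO}^+(2,1)$ be a torsion-free cocompact lattice of matrices over $\mathbb{Z}[\sqrt2]$ preserving the form $x^2+y^2-\sqrt2z^2$. Galois conjugation gives a faithful representation $\Delta\to\mathrm{SO}(3)$. It is irreducible, because $\Delta$ is not virtually abelian. Write
$$\RR^{6,1}=\RR^{2,1}\oplus\RR^3\oplus\RR e,$$
with $e$ a unit vector. Let $\Delta$ act on the first two summands by these representations, and trivially on $e$. Then $\Delta$ is convex cocompact in $\HH^6$, and $\Lambda(\Delta)$ is the round circle of null lines in $\RR^{2,1}$.

Write $\xi'$ and $\xi_e$ for the components of a vector $\xi$ in $\RR^3$ and along $e$. The set
$$O=\{\xi\in S^5:|\xi'|<\xi_e\}$$
is open, $\Delta$-invariant and disjoint from $\Lambda(\Delta)$. Choose two small closed round balls $B_\pm\subset O$ on which $\xi'\ne0$, so that all their $\Delta$-translates are disjoint. Let $g$ be an orientation-preserving M\"obius transformation that maps the exterior of $B_-$ onto the interior of $B_+$. By Klein's combination theorem, $\Gamma=\langle\Delta,g\rangle$ is convex cocompact and is the free product $\Delta*\langle g\rangle$. The same ping-pong argument shows that
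$$\Lambda\subset\Lambda(\Delta)\cup\Delta(B_+\cup B_-),$$
and that every element of $\Gamma\setminus\Delta$ maps $\Lambda(\Delta)$ into $O$. The span of $\Lambda$ is $\Delta$-invariant. It contains $\RR^{2,1}$ and a vector with $\xi'\ne0$ and $\xi_e\ne0$. So it is all of $\RR^{6,1}$, and $C$ has nonempty interior.

For $u\in\RR^3$ with $|u|<1$, the functional $\ip{u-e}{\cdot}$ vanishes on $\Lambda(\Delta)$ and is negative on $O$. So $P_u=(u-e)^\perp\cap\HH^6$ is a support hyperplane with $\partial P_u\cap\Lambda=\Lambda(\Delta)$. An element of $\Gamma$ that preserves $P_u$ preserves $\Lambda(\Delta)$. It therefore lies in $\Delta$, and then it fixes $u$. For $u$ outside countably many lines, this element must be the identity.
\end{proof}

In this example $F=\hull(\Lambda(\Delta))$ is a wild face with $\Gamma_F$ trivial. So the fringe contains a circle.

\section{Complementary results}\label{sec:complementary}

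In this section we prove Theorem~\ref{thm:touch}, and then describe the curvature of the hypersurfaces equidistant from the core.

\begin{proof}[Proof of Theorem~\ref{thm:touch}]
Let $Y_\partial\subset T^1M$ be the compact set of vectors whose geodesics lie in $\partial\core(M)$. Given $v\in\mathcal{R}$, there is a unit spacelike vector $b$ with $\ip{b}{v}=0$ and $\ip{b}{\cdot}\le0$ on $K$. Choose $w\in\Lambda\setminus\{v\}$, and parametrize $(w,v)\subset C$ as in \eqref{eq:param}. Then
$$\ip{b}{x_t}=e^{-t}\ip{b}{w}\to0\qquad\text{as }t\to\infty .$$
So the distance from $x_t$ to the hyperplane $b^\perp$ tends to $0$. This hyperplane misses the interior of $C$, and hence $d(x_t,\partial C)\to0$. Thus the ray accumulates only on $Y_\partial$. By Lemma~\ref{lm:dimension} and Theorem~\ref{thm:rigid},
$$\dim_H\mathcal{R}\le\dim_P\mathcal{R}\le h_\partial\le\sup_F\delta(\Delta_F).$$

Conversely, every face lies in a support hyperplane, so $\Lambda(\Delta_F)\subset\Lambda_F\subset\mathcal{R}$. If $\Delta_F$ is nonelementary, this gives $\delta(\Delta_F)\le\dim_H\mathcal{R}$. Otherwise $\Delta_F$ is trivial or generated by a loxodromic element, and $\delta(\Delta_F)=0$.
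\end{proof}

\begin{cor}
Let $\Gamma$ be convex cocompact, and suppose that no nonelementary subgroup preserves a proper totally geodesic subspace of $\HH^n$. Then no face is wild, $\mathcal{R}$ has dimension zero, and $S_k$ has dimension at most $k$.
\end{cor}
\begin{proof}
Every $\Delta_F$ is elementary, hence cyclic. Apply Theorems~\ref{mainprime} and \ref{thm:touch}.
\end{proof}

A bending locus of measure zero could still be smoothly curved in the directions transverse to its faces. The next result rules this out. Let $\pi:\HH^n\to C$ be the nearest point retraction. For $y\notin C$, let $F_y$ be the face containing $\pi(y)$ in its relative interior, and let $V(y)=V_{F_y}$. For a Lorentzian subspace $V$, let $\pi_V$ be the orthogonal projection of $\HH^n$ onto $V\cap\HH^n$.

\begin{thm}\label{thm:curvature}
Suppose that no face is wild. For almost every $y\in\HH^n\setminus C$, the maps $\pi$ and $\pi_{V(y)}$ have the same derivative at $y$. Consequently, with $r=d(y,C)$ and $k=\dim F_y$, the hypersurface at distance $r$ from $C$ has at $y$ the principal curvatures $\tanh r$, with multiplicity $k$, and $\coth r$, with multiplicity $n-1-k$.
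\end{thm}
\begin{proof}
The point $\pi(y)$ lies in the relative interior of $F_y$, so $\pi(y)=\pi_{V(y)}(y)$. The map $y\mapsto V(y)$ is Borel, because $z\in V(y)$ if and only if $\pi(y)\pm z/j\in K$ for some integer $j\ge1$. By \eqref{eq:span} and Theorem~\ref{mainprime}, its values form a set of dimension zero in each Grassmannian. The map $\pi$ is Lipschitz, so it is differentiable almost everywhere.

Work in the Klein model, and suppose that the first assertion fails. Then there are a coordinate vector $e$, constants $c,\epsilon>0$ and a relatively compact set $A\subset\HH^n\setminus C$ of positive measure such that
$$|\pi(y+se)-\pi_{V(y)}(y+se)|\ge c|s|\qquad\text{for all }y\in A\text{ and }|s|<\epsilon .$$
We may assume that $A$ has diameter less than $\epsilon$. We may also assume that $V(A)$ lies in a compact set of Lorentzian subspaces of one dimension. By Fubini's theorem, some line parallel to $e$ meets $A$ in a set $A'$ of positive length. Since $\pi_V(y)$ is smooth in $(V,y)$, there is a constant $L$ such that
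$$c|y-y'|\le|\pi_{V(y')}(y')-\pi_{V(y)}(y')|\le L\,\mathrm{dist}(V(y),V(y'))\qquad\text{for all }y,y'\in A' .$$
So $A'$ is a Lipschitz image of the zero-dimensional set $V(A')$. This is a contradiction.

The unit normal to the equidistant hypersurface through $y$ is a smooth function of $(y,\pi(y))$. At almost every $y$ it therefore has the same derivative as the unit normal to the tubes around the $k$-plane $V(y)\cap\HH^n$. The tube of radius $r$ has the stated principal curvatures.
\end{proof}

\end{document}
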